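\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\Kosc}{K_{\mathrm{osc}}}
\newcommand{\tG}{t^{\Gamma}}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the basin of attraction of circles under the planar free elastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and Wheeler proved that the rescaled free elastic flow converges to an $\omega$-fold circle when the oscillation of curvature is initially small enough. We show that it may be as large as $46\omega$, and that linear growth in $\omega$ is optimal. We also show that every closed plane curve with less normalised energy than the figure-eight elastica becomes round; this constant is sharp. Finally, we prove that all covers of the lemniscate of Bernoulli are stable, and that stable non-circular expanders exist in every turning number. The first statement confirms a conjecture of Miura and Wheeler. The second disproves two conjectures of Andrews and Wheeler, and shows that a hypothesis is needed even for generic initial data.
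\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth closed immersed plane curve with arclength $s$, unit tangent $\tau$, unit normal $\nu$ (the counter-clockwise rotation of $\tau$), curvature $k$, length $L$ and turning number $\omega$. Steepest descent of $\E=\int k^2\ds$ in $L^2(\mathrm ds)$ gives the free elastic flow
\begin{equation}\label{eq:flow}
\partial_{\tG}\Gamma=-G\nu,\qquad G:=2k_{ss}+k^3 .
\end{equation}
Its solutions exist for all time \cite{DKS}, and satisfy $\mathrm d\E/\mathrm d\tG=-\int G^2\ds$ and $\mathrm dL/\mathrm d\tG=\int kG\ds$. We call a curve $\gamma$ an \emph{expander} if
\[
G=h,\qquad h:=-\gamma\cdot\nu ,
\]
in which case $(1+4\tG)^{1/4}\gamma$ solves \eqref{eq:flow} up to reparametrisation. Examples are the $\omega$-fold unit circle $\gamma_\omega$ centred at the origin, the lemniscate of Bernoulli \cite{EGMWW,MW25}, and the jellyfish of \cite{AW26}.

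For $\omega\ge1$, the \emph{rescaled flow} is $\gamma=(2\omega\pi/L)\Gamma$, with time $t$ given by $\mathrm dt=(2\omega\pi/L)^4\,\mathrm d\tG$. Distance from a circle is measured by the scale-invariant quantity
\[
\Kosc:=L\int(k-\bar k)^2\ds=L\E-4\omega^2\pi^2,\qquad \bar k=2\omega\pi/L .
\]
Miura and Wheeler \cite{MW25} proved that the rescaled flow converges smoothly to $\gamma_\omega$ if $L^3\int k_s^2\ds$ is initially small. Andrews and Wheeler \cite[Theorem 1]{AW25} obtained this convergence under the hypothesis $\Kosc(\gamma_0)\le\varepsilon_\omega$, for some $\varepsilon_\omega>0$, with the rates
\begin{equation}\label{eq:rates}
\Kosc(\gamma(\cdot,t))\le C_\omega e^{-\widehat\lambda_\omega t},\qquad
\mathbf d_2(\gamma(\cdot,t),\gamma_\omega)\le C(\gamma_0)\,e^{-\min\{\widehat\lambda_\omega/2,1\}t}.
\end{equation}
Here $\widehat\lambda_\omega>\frac74$ is the minimum of $4(n/\omega)^4-10(n/\omega)^2+8$ over $n\in\Z\setminus\{0,\pm\omega\}$, and $\mathbf d_2$ is the $W^{2,2}$ distance modulo shifts of arclength. The constant $\varepsilon_\omega$ is not computed there, nor in the extension \cite{MW26} to a family of flows. To our knowledge, the only explicit threshold for $\Kosc$ is due to Novaga \cite{Nov}. He showed that for $\omega=1$ the condition $\Kosc\le\frac83$ is preserved and makes $\Kosc$ non-increasing.

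Our main result replaces smallness by an explicit bound that grows with $\omega$.

\begin{theorem}\label{thm:main}
Let $\gamma_0$ be a smooth closed immersed plane curve with turning number $\omega\ge1$ and length $2\omega\pi$. Suppose that
\begin{equation}\label{eq:hyp}
\Kosc(\gamma_0)\le 46\omega+13,\qquad\text{or that $\omega=1$ and}\quad \Kosc(\gamma_0)\le75 .
\end{equation}
Then the rescaled flow exists for all $t\ge0$, and $\frac{\mathrm d}{\mathrm dt}\Kosc\le-c\Kosc$ for a universal $c>0$. It converges smoothly to $\gamma_\omega$, and \eqref{eq:rates} holds.
\end{theorem}

This is enough to find the best threshold when the turning number is not prescribed. Let $c^*\approx112.44$ be the value of $L\E$ on the figure-eight elastica.

\begin{corollary}\label{cor:sharp}
The free elastic flow of any smooth closed immersed plane curve with $L\E<c^*$ converges, after rescaling, to a once-covered circle. This is false for $L\E\le c^*$.
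\end{corollary}

For prescribed turning number, the order of growth in \eqref{eq:hyp} cannot be improved.

\begin{theorem}\label{thm:order}
There is a universal constant $C$ such that for every $\omega\ge1$ there is a closed non-circular expander with turning number $\omega$ and $\Kosc\le C\omega$.
\end{theorem}

Thus the supremum $\varepsilon_\omega^*$ of the thresholds that force convergence to $\gamma_\omega$ satisfies
\[
46\,\omega\le\varepsilon_\omega^*\le C\omega .
\]
We do not determine $\varepsilon^*_\omega$ exactly, and our $C$ is not explicit.

One might still hope to drop \eqref{eq:hyp} for generic data. Call a closed expander $\gamma_*$ \emph{stable} if, for all smooth initial curves in some $C^4$-neighbourhood of $\gamma_*$, the curves $(1+4\tG)^{-1/4}\Gamma(\cdot,\tG)$ converge smoothly, up to reparametrisation, to a rotation of $\gamma_*$. It is conjectured in \cite{MW25} that the lemniscate is stable. It is conjectured in \cite{AW26} that covers of circles and of the lemniscate are the only stable solutions, and that generic solutions converge to one of them.

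\begin{theorem}\label{thm:stable}
\textup{(i)} The $m$-fold covered lemniscate of Bernoulli is stable for every $m\ge1$.

\textup{(ii)} There is $m_0$ such that, for all integers $\omega\ge1$ and $m\ge m_0\omega$, there is a stable closed expander with turning number $\omega$ whose curvature changes sign exactly $2m$ times.
\end{theorem}

By (ii), each non-zero turning number contains an open set of curves that are asymptotic to neither a circle nor a lemniscate. So both conjectures of \cite{AW26} for the elastic flow are false.

Each theorem rests on one main idea. For Theorem \ref{thm:main} we use $L\E$ as a Lyapunov function, as in \cite{MW26,Nov}. Instead of expanding about the circle, we test $G$ against a function of the tangent angle adapted to the concave arcs. For Theorem \ref{thm:order} we find an expander that stays near the unit circle for arbitrarily many turns and makes a single excursion. This is a shooting argument of Wa\.zewski type, in the spirit of Devaney's periodic orbits near a reversible homoclinic orbit \cite{Dev}. For Theorem \ref{thm:stable} we compute a Floquet discriminant of the lemniscate exactly, using its complex symmetry; the mechanism is the rigidity familiar from hypergeometric monodromy \cite{BH}. Closing up arcs by reflection is taken from \cite{AW26}.

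\section{Monotonicity of \texorpdfstring{$\Kosc$}{Kosc}}

A \emph{concave arc} is a component $I$ of $\{k<0\}$, and its \emph{turning} is $\int_I|k|\ds$. We write $\theta$ for the tangent angle and $U:=L\E$.

\begin{proposition}\label{prop:mono}
There is a universal $c>0$ such that $\frac{\mathrm d}{\mathrm dt}\Kosc\le-c\Kosc$ whenever every concave arc has turning at most $1.85$.
\end{proposition}
\begin{proof}
The claim is scale-invariant, so dilate the curve until $\E=L=\sqrt U$. Then
\[
\frac{\mathrm dU}{\mathrm d\tG}=-LD,\qquad D:=\int\big(G^2-kG+1-k^2\big)\ds .
\]
Set $\psi=1$ where $k\ge0$. On a concave arc with turning $\alpha$, along which $\theta$ runs from $\theta_0+\frac\alpha2$ to $\theta_0-\frac\alpha2$, set
\[
\psi=\frac32\,\frac{\cos(\theta-\theta_0)}{\cos(\alpha/2)}-\frac12 .
\]
Since $\cos0.925>\frac35$, we have $1\le\psi\le\psi_1$ for a universal $\psi_1<2$. For any function $\varphi$ of $\theta$,
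\[
(2k_s\varphi-k^2\varphi_\theta)_s=G\varphi-k^3(\varphi_{\theta\theta}+\varphi).
\]
On a concave arc take $\varphi=\psi-1$. Then $\varphi_{\theta\theta}+\varphi=-\frac32$, and $\varphi=k=0$ at both ends. Summing over the arcs and adding $\int G\ds=\int k^3\ds$ gives
\[
\int G\psi\ds=\int_{k\ge0}k^3\ds+\frac12\int_{k<0}|k|^3\ds .
\]
Now $G^2-kG\ge G\psi-\frac14(k+\psi)^2$. Therefore
\[
D\ge\int_{k\ge0}(k-1)^2\big(k+\tfrac34\big)\ds+\int_{k<0}P(|k|,\psi)\ds,
\]
where $P(\kappa,\psi):=\frac12\kappa^3-\frac54\kappa^2+\frac12\psi\kappa+1-\frac14\psi^2$. This is concave in $\psi$, and for $\kappa\ge0$
\[
4P(\kappa,2)=\kappa(2\kappa^2-5\kappa+4)\ge0,\qquad
4P(\kappa,1)=2\kappa\big(\kappa-\tfrac32\big)^2+\kappa^2-\tfrac52\kappa+3\ge c(1+\kappa)^2 .
\]
Hence $P(\kappa,\psi)\ge(2-\psi_1)P(\kappa,1)$. After decreasing $c$, we obtain $D\ge c\int(k-1)^2\ds=2c(\sqrt U-2\omega\pi)$. Finally, as $\sqrt U\ge2\omega\pi$,
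\[
\frac{\mathrm d}{\mathrm dt}\Kosc=-\frac{U^{5/2}}{(2\omega\pi)^4}D\le-2c\sqrt U\big(\sqrt U-2\omega\pi\big)\le-c\Kosc .\qedhere
\]
\end{proof}

In particular, circles are the only closed locally convex expanders.

\begin{lemma}\label{lem:arc}
If some concave arc has turning at least $\alpha:=1.85$, then $\Kosc>46\omega+13$. If also $\omega=1$, then $\Kosc>75$.
\end{lemma}
\begin{proof}
We have $\sqrt U\ge\int|k|\ds\ge2\omega\pi+2\alpha$, so $\Kosc\ge8\pi\alpha\omega+4\alpha^2>46\omega+13$.

Let $\omega=1$, and rotate the curve so that $\theta$ covers $(-\frac\alpha2,\frac\alpha2)$ on the arc. The curve is closed, so $L=\int(1+\cos\theta)\ds=2\int\cos^2\frac\theta2\ds$. By Cauchy--Schwarz and $|k|=k+2\max\{-k,0\}$,
\[
\sqrt U\ge\sqrt2\int\big|\cos\tfrac\theta2\big|\,|k|\ds\ge\sqrt2\big(4+8\sin\tfrac\alpha4\big).
\]
As $\sin\frac\alpha4>0.446$, this gives $U>114.5>4\pi^2+75$.
\end{proof}

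\section{Long excursions from the circle}\label{sec:ode}

Write $'$ for $\partial_s$, and put $p=k'$ and $q=\gamma\cdot\tau$. The expander equation becomes
\begin{equation}\label{eq:ode}
k'=p,\qquad 2p'=h-k^3,\qquad h'=kq,\qquad q'=1-kh .
\end{equation}
Conversely, each solution gives a unit-speed curve $\gamma=q\tau-h\nu$ with curvature $k$. The system is invariant under the reversal $(k,p,h,q)(s)\mapsto(k,-p,h,-q)(-s)$. This yields the following closing rule.

\smallskip
\noindent\textbf{(C)} \emph{A solution that meets the plane $F:=\{p=q=0\}$ at $s_1<s_2$ has period $2(s_2-s_1)$. If $m\int_{s_1}^{s_2}k\ds=\omega\pi$, then $m$ periods form a closed expander with turning number $\omega$.}
\smallskip

Let $r=|\gamma|$, $V=k^2\tau+2p\nu$, $A=|V|=(k^4+4p^2)^{1/2}$ and $W=V\cdot\gamma=k^2q-2ph$. Then
\begin{equation}\label{eq:VW}
r'=q/r,\qquad V'=h\nu,\qquad W'=k^2-h^2 .
\end{equation}
So $r$ is $1$-Lipschitz and $|V'|\le r$, and solutions exist on all of $\R$.

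The equilibria are $\pm O$, where $O=(1,0,1,0)$ is the unit circle. The eigenvalues at $O$ solve $2\mu^4+5\mu^2+4=0$, so $\mu^2\notin\R$. The eigenvectors are $(1,\mu,2\mu^2+3,\mu(2\mu^2+3))$, and $-O$ is similar by symmetry. Two facts follow:
\begin{itemize}
\item $(p,q)$ is an isomorphism on each of the two-dimensional stable and unstable eigenspaces;
\item $p$ changes sign infinitely often on any non-constant solution that tends to $\pm O$, in either direction.
\end{itemize}

\subsection{Two preliminary lemmas}
Define $\Lambda_\pm:=q(1-k^2)+2p(h\mp1)$. Differentiating gives
\begin{equation}\label{eq:Lambda}
\Lambda_\pm'=\Big(h-\frac{k\pm1}2\Big)^2+(k\mp1)^2\Big(\frac34\pm k\Big).
\end{equation}
At zeros of $p$ both functions equal $\Lambda:=q(1-k^2)$.

\begin{lemma}\label{lem:Lambda}
Suppose $k$ is non-constant, $s_1<s_2$ are zeros of $p$, and $k\ge-1$ on $[s_1,s_2]$. Then $\Lambda(s_2)>\Lambda(s_1)$.
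\end{lemma}
\begin{proof}
Solutions are analytic, so we may assume that the zeros are consecutive. By reversal, we may assume $p>0$ between them. If $k(s_1)\ge-\frac34$ then $\Lambda_+$ increases, and if $k(s_2)\le\frac34$ then $\Lambda_-$ increases. Otherwise let $k(s_*)=\frac34$ and put $x=k+1$. By \eqref{eq:Lambda} and $h=2k''+k^3$,
\[
\Lambda(s_2)-\Lambda(s_1)\ge\Lambda_+(s_*)-\Lambda_-(s_1)
=\int_{s_1}^{s_*}\Big[\big(2x''+x^3-3x^2+\tfrac52x\big)^2+x^2\big(\tfrac74-x\big)\Big]\ds-4x'(s_*).
\]
This is positive by Lemma \ref{lem:app} in the Appendix.
\end{proof}

To \emph{blow up by $\rho$} at $s_0$ means to regard $(k/\rho,p/\rho^2,h/\rho^3,q/\rho^3)$ as a function of $\rho(s-s_0)$. This replaces the constant $1$ in \eqref{eq:ode} by $\rho^{-4}$. If $\rho\to\infty$ and the rescaled states at $s_0$ are bounded, a subsequence converges locally uniformly to a solution of
\begin{equation}\label{eq:hom}
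k'=p,\qquad 2p'=h-k^3,\qquad h'=kq,\qquad q'=-kh .
\end{equation}
For \eqref{eq:hom}, $r$ is constant and $W'=-h^2$. Put
\[
\xi:=\big(h/r,\ k/r^{1/3},\ p/r^{2/3}\big).
\]

\begin{lemma}\label{lem:large}
For each $\epsilon>0$ there is $R_\epsilon$ such that any solution of \eqref{eq:ode} with $k\ge-1$ on $\R$ satisfies $|\xi|<\epsilon$ wherever $\max\{A,r\}\ge R_\epsilon$.
\end{lemma}
\begin{proof}
Blowing up by $\max\{A^{1/2},r^{1/3}\}$ reduces the claim to showing that a solution of \eqref{eq:hom} with $k\ge0$ on $\R$ has $k\equiv h\equiv0$.

Every non-zero solution of $2k''+k^3=0$ changes sign. This settles the case $r=0$. It also shows that $A$ is bounded, since otherwise a second blow-up by $A^{1/2}$ would give such a solution with $k\ge0$. So the orbit is bounded. On its two limit sets the monotone function $W$ is constant. There $h\equiv0$ and $q=\pm r\ne0$, hence $k\equiv0$ and $W=0$. Thus $W\equiv0$ on the orbit itself, and so $h\equiv k\equiv0$.
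\end{proof}

\subsection{From the circle to a ray}
Parametrise the unstable manifold of $O$, with $O$ removed, by solutions $X(\phi,s)$, $\phi\in\S^1$. Here $X(\cdot,0)$ is a small loop transverse to the flow, and $\frac12<k<2$ for $s\le0$. Let $I$ be the set of $\phi$ for which $k$ attains the value $-1$.

\begin{lemma}\label{lem:ray}
The set $I$ is open, non-empty and different from $\S^1$. If $\phi\notin I$, then $r\to\infty$, $\xi\to0$ and $q/r\to1$ as $s\to\infty$.
\end{lemma}
\begin{proof}
For $s\le0$ the function $\Lambda_+$ increases from its limit $0$, and $p$ has zeros. By Lemma \ref{lem:Lambda}, as long as $k\ge-1$,
\begin{equation}\label{eq:pos}
q(1-k^2)>0\quad\text{at every zero of }p .
\end{equation}
So $p<0$ at the first point where $k=-1$. Hence $I$ is open, and this point depends continuously on $\phi$. If $I=\S^1$, these points form a loop on which $(p,q)$ has winding number $0$. On $X(\cdot,0)$ the winding number is $\pm1$, and by \eqref{eq:pos} $(p,q)$ has no zero between the two loops. So $I\ne\S^1$.

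Next, on any non-constant solution that is bounded for $s\ge0$, $p$ changes sign at arbitrarily large $s$. Otherwise $k$ converges, so $k$ is constant on the forward limit set. By \eqref{eq:ode} and boundedness this set is $\{O\}$ or $\{-O\}$, and then $p$ does change sign infinitely often.

Suppose that $\phi\notin I$ and $X(\phi,\cdot)$ is bounded. The values of $\Lambda$ at the zeros of $p$ increase to some $\Lambda_\infty>0$. Let $Y$ be a limit point of the corresponding states. It is not an equilibrium, and its orbit is bounded with $k\ge-1$. So $p$ changes sign later on this orbit, at a point where $\Lambda>\Lambda_\infty$ by Lemma \ref{lem:Lambda}. By continuous dependence the same happens on $X(\phi,\cdot)$, which is a contradiction.

Thus $X(\phi,\cdot)$ is unbounded for $\phi\notin I$. By Lemma \ref{lem:large}, $r$ is unbounded, and $r'=q/r>\frac12$ from the first point where $r$ reaches a fixed large value. The stated limits follow from the same lemma. If $I$ were empty, these first points would form a loop with $q>0$, contradicting \eqref{eq:pos} as before.
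\end{proof}

\subsection{The return from infinity}
Orbits close to one that is asymptotic to a ray travel far out and then come back, oscillating rapidly. The phase of this oscillation is the parameter with which we shoot.

\begin{proposition}\label{prop:rect}
There is a closed topological rectangle $\mathcal Q\subset\S^1\times(0,\infty)$ such that, evaluated on $X$, we have $A>0$ on $\mathcal Q$, $W$ has strictly opposite signs on one pair of opposite sides, and $p$ has strictly opposite signs on the other pair.
\end{proposition}
\begin{proof}
Let $\phi_0\notin I$ be an endpoint of a component of $I$. Throughout, $\phi$ lies in this component and is close to $\phi_0$, and limits are taken as $\phi\to\phi_0$.

\medskip\noindent
\textit{1) Leaving the ray.}
Where $q>0$, use the variable $\sigma$ with $\mathrm d\sigma=r^{1/3}\mathrm ds$. Then \eqref{eq:ode} gives
\[
\xi_\sigma=\big(\mathcal A+O(|\xi|^2+r^{-4/3})\big)\xi,\qquad \mathcal A\xi=(\xi_2,\xi_3,\tfrac12\xi_1).
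\]
The matrix $\mathcal A$ is hyperbolic. Its only unstable eigenvalue is $\mu=2^{-1/3}$, with eigenvector $(1,\mu,\mu^2)$. Fix a small $\epsilon>0$. Then fix $S>0$ so that on $X(\phi_0,\cdot)$, for $s\ge S$, $r$ is large, $q>0$ and $|\xi|<\epsilon$.

Suppose $|\xi|<\epsilon$ for all $s\ge S$ on $X(\phi,\cdot)$. Then $q$ stays positive. Exponential dichotomies persist under small perturbations \cite{Cop}, so $|\xi|\le Ce^{-c\sigma}$, with $\sigma$ measured from $S$. Hence
\[
|k|\le C(r(S)+s-S)^{1/3}e^{-c(s-S)}<1\qquad\text{for }s\ge S',
\]
with $S'$ independent of $\phi$. But $k>-1$ on $(-\infty,S']$ for $\phi$ near $\phi_0$, and this contradicts $\phi\in I$.

So there is a first $s_0=s_0(\phi)>S$ at which $|\xi|=\epsilon$. Moreover $s_0\to\infty$ and $R:=r(s_0)\to\infty$. Blow up by $R^{1/3}$ at $s_0$. Any limit solves \eqref{eq:hom} with $r=1$, and has $q>0$ and $|\xi|\le\epsilon$ in the past. So at $0$ it lies at one of the two points with $|\xi|=\epsilon$ on the local unstable curve of $\xi=0$. At these points $k\ne0$, $|\xi|'>0$ and $W=-\mu^2\xi_1^2+O(\epsilon^3)<0$. Consequently $s_0$ is continuous in $\phi$, and for some $c_0>0$
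\begin{equation}\label{eq:start}
k(s_0)\ne0,\qquad A(s_0)\le CR^{2/3},\qquad W(s_0)\le-c_0R^{5/3}.
\end{equation}

\medskip\noindent
\textit{2) Growth of the oscillation.}
Let $\delta\in(0,\frac14)$. On $[s_0,s_0+\delta R]$ we have $R/2\le r\le2R$ and $A\le3\delta R^2$, by \eqref{eq:VW}. Suppose that $W(s)\le-c_0R^{5/3}$ at a point $s$ of this interval, and put $\rho=A(s)^{1/2}$. Since $|W|\le Ar$, we have $R\le C(c_0)\rho^3$. So for a small $\ell=\ell(c_0)$ we have $\frac12\rho^2\le A\le2\rho^2$ on $[s,s+\ell/\rho]$.

We claim that
\[
\int_s^{s+\ell/\rho}h^2\ds\ge c_1R^2/\rho
\]
for some $c_1=c_1(c_0)>0$ and all large $R$. If not, blow up by $\rho$ along a sequence for which the claim fails. The unit vector $(h,q)/r$ rotates with angular velocity $k-h/r^2$, and in the limit it is constant on $[0,\ell]$. So the limit has $k\equiv0$ on $[0,\ell]$, contradicting $A(0)=1$.

Also $\int_s^{s+\ell/\rho}k^2\ds\le2\ell\rho\le6\ell\delta R^2/\rho$. Fixing $\delta$ small, we get from \eqref{eq:VW} that
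\[
W(s+\ell/\rho)\le W(s)-cR^2\,\ell/\rho .
\]
Now iterate, starting from \eqref{eq:start}. We find that $A>0$ on $[s_0,s_0+\delta R]$, and that $W\le-cR^2(s-s_0)$ at the points of a partition of mesh $O(R^{-1/3})$.

\medskip\noindent
\textit{3) Averaging.}
In the rest of this proof, $t:=(s-s_0)/R$. Put $x(t)=\gamma/R$ and $v(t)=V/R^2$, and rotate so that $x(0)=e_1$. Then
\[
\dot x=\tau,\qquad \dot v=-(x\cdot\nu)\nu .
\]
So a subsequence converges locally uniformly to a locally Lipschitz pair, still written $(x,v)$. It has $v(0)=0$ and, by 2), $x\cdot v\le-ct$ on $[0,\delta]$.

Where $v\ne0$, blowing up by $A^{1/2}$ gives the periodic solution of $2k''+k^3=0$ with $k^4+4p^2=1$. Its means over a period are
\[
\overline{k^2}=:a>0,\qquad \overline p=\overline{k^2p}=0,\qquad \overline{k^4}=\tfrac13,\qquad \overline{4p^2}=\tfrac23,
\]
the last two because $\overline{k^4}=2\overline{p^2}$. With $e=V/A$ we have
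\[
A\tau=k^2e-2pe^\perp,\qquad A\nu=2pe+k^2e^\perp .
\]
A period has length $O(R^{-2})$ in $t$. Hence, where $v\neq0$, the limit satisfies
\[
\dot x=ae,\qquad \dot v=-\tfrac23(x\cdot e)e-\tfrac13(x\cdot e^\perp)e^\perp,\qquad e=v/|v| .
\]
These equations conserve $(x\wedge v)/|v|^{1/2}$, which tends to $0$ as $t\searrow0$. So $x$ is parallel to $v$, and $e\equiv-e_1$. Integrating gives, for $0\le t<2/a$,
\begin{equation}\label{eq:limit}
x=(1-at)e_1,\qquad v=-\tfrac23t\big(1-\tfrac{at}2\big)e_1,\qquad
W/R^3\to-\tfrac23t(1-at)\big(1-\tfrac{at}2\big).
\end{equation}
The limit does not depend on the subsequence. The same blow-up shows that the gaps between zeros of $k$ tend to zero, locally uniformly in $t\in(0,2/a)$.

\medskip\noindent
\textit{4) The rectangle.}
By 2) and \eqref{eq:limit}, $A>0$ for $0\le t\le\frac7{4a}$, so the zeros of $k$ in this range are simple. Let $t_j(\phi)$ be the $j$-th positive zero, or $\frac7{4a}$ if there are fewer than $j$ in the range. Since $k(s_0)\neq0$, $t_j$ is continuous. For fixed $j$ it tends to $0$ as $\phi\to\phi_0$.

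Fix $\phi_*$ close to $\phi_0$, and choose $j$ with $t_j(\phi_*)=\frac7{4a}$. Between $\phi_0$ and $\phi_*$ there is a closed interval $J$ on which $\frac1{2a}\le t_j\le\frac3{2a}$, with these two values taken at its ends. Let
\[
\mathcal Q:=\{(\phi,s):\phi\in J,\ t_j(\phi)\le t\le t_{j+1}(\phi)\}.
\]
The gap $t_{j+1}-t_j$ is uniformly small. So by \eqref{eq:limit}, $W$ is negative over one end of $J$ and positive over the other. Finally, $p=k'$ has opposite signs at consecutive simple zeros of $k$.
\end{proof}

\section{The spectrum of the lemniscate and of its twists}\label{sec:spec}

In this section we dilate by $15^{-1/4}$, so that expanders satisfy $G=15h$. They are stationary for the flow with normal velocity $15h-G$, which is satisfied by $(1+60\tG)^{-1/4}\Gamma$ in logarithmic time. Under a normal variation $u\nu$ we have $\delta k=u''+k^2u$, $\delta(\mathrm ds)=-ku\ds$ and $\delta h=qu'-u$. So the linearisation of this flow at an expander is $-\LL$, where
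\begin{equation}\label{eq:L}
\LL u=2u''''+5(k^2u')'+(8kk''+6k'^2+3k^4)u+15(u-qu').
\end{equation}
Rotation invariance gives $\LL q=0$.

Suppose the coefficients have period $P$. For $|z|=1$ let $\LL_z$ be the restriction of $\LL$ to functions with $u(s+P)=zu(s)$. Let $M(\mu)$ be the map $u\mapsto u(\cdot+P)$ on solutions of $\LL u=\mu u$, and put $M=M(0)$. Eigenvalues are counted with algebraic multiplicity.

\begin{lemma}\label{lem:floquet}
Suppose that $\LL$ has period $P$ and commutes with $u(s)\mapsto u(-s)$, and that $q\not\equiv0$ has period $P$. Assume that
\begin{enumerate}
\item[(a)] each $\LL_z$ has at most one eigenvalue with $\re\mu\le0$;
\item[(b)] $\tr M>4$.
\end{enumerate}
Then all eigenvalues of all the $\LL_z$ have positive real part, apart from the simple eigenvalue $0$ of $\LL_1$.
\end{lemma}
\begin{proof}
For $z=1$ this is (a). Let $z\ne1$ and $w=z+z^{-1}\in[-2,2)$. The map $u(s)\mapsto\overline{u(-s)}$ shows that the spectrum of $\LL_z$ is symmetric under conjugation. By (a), an eigenvalue with $\re\mu\le0$ is therefore real and simple.

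The eigenvalues are the zeros of $\Delta(\mu):=z^{-2}\det(M(\mu)-z)$, and the order of a zero is the algebraic multiplicity \cite{Gar}. The matrix $M(\mu)$ has determinant $1$ and, by the reflection symmetry, is conjugate to its inverse. So $\Delta$ is a monic quadratic in $w$, real for real $\mu$. Since $Mq=q$,
\[
\Delta(0)=(w-2)(w+2-\tr M)>0 .
\]
Also $\Delta(\mu)>0$ for $\mu\ll0$. Indeed, this holds for the operator $2\partial_s^4$, for which the roots in $w$ are complex conjugates, and by G\aa rding's inequality $\mu$ is not an eigenvalue along the linear homotopy to $\LL$. So the number of negative eigenvalues is even, and hence zero.
\end{proof}

Let $f$ be the lemniscatic sine: $f'^2=1-f^4$, $f(0)=0$ and $f'(0)=1$. Let $\varpi$ be its first positive zero, and put $y=f^2$. The lemniscate has length $2\varpi$ and is given by
\[
k=3f,\qquad h=f^3,\qquad q=ff'=\tfrac12y'.
\]
Note that $f''=-2f^3$, $q^2=y(1-y^2)$ and $q'=1-3y^2$. Thus \eqref{eq:L} has period $P=\varpi$ and reads
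\[
\LL u=2u''''+45(yu')'-15qu'+(69+45y^2)u .
\]

\begin{proposition}\label{prop:one}
The lemniscate satisfies \textup{(a)}.
\end{proposition}
\begin{proof}
Integrals are over $[0,\varpi]$. For $u$ in the domain of $\LL_z$,
\[
B[u]:=\re\int\bar u\LL u\ds=\int\Big(2|u''|^2-45y|u'|^2+\big(\tfrac{153}2+\tfrac{45}2y^2\big)|u|^2\Big)\ds .
\]
For real periodic $\alpha$ and $\beta$, integration by parts gives
\[
\int2|u''+\alpha u'+\beta u|^2\ds
=\int\Big(2|u''|^2+(2\alpha^2-2\alpha'-4\beta)|u'|^2+\big(2\beta^2+2\beta''-2(\alpha\beta)'\big)|u|^2\Big)\ds .
\]
First suppose that $u'(0)=0$, so that also $u'(\varpi)=0$. We may then take $\alpha=-f'/f$ and $\beta=\frac{41}4y$, as the boundary terms still vanish. This gives
\begin{equation}\label{eq:B1}
B[u]=\int\Big(2|u''+\alpha u'+\beta u|^2+\big(15-\tfrac{25}8y^2\big)|u|^2\Big)\ds\ge\tfrac{95}8\|u\|_{L^2}^2 .
\end{equation}
For general $u$, take $\alpha=-\frac32q$ and $\beta=\frac34(1+18y-6y^2)$. This gives
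\begin{equation}\label{eq:B2}
B[u]+9\|u\|_{L^2}^2=\int\Big(2|u''+\alpha u'+\beta u|^2+\tfrac92y(1-y)^2|u'|^2+\tfrac98N|u|^2\Big)\ds\ge0,
\end{equation}
because $0\le y\le1$ and
\begin{align*}
N&=25-48y-82y^2+236y^3-120y^4\\
&=25(1-y)^4+4y(1-y)\big[13(1-y)^2-19y(1-y)+7y^2\big]+11y^4,
\end{align*}
where the bracket is non-negative since $19^2<4\cdot13\cdot7$.

We finish with Ky Fan's trace argument. If (a) fails, $\LL_z$ has a two-dimensional invariant subspace on which its trace has non-positive real part. Choose an orthonormal basis $u_1,u_2$ of it with $u_2'(0)=0$. By \eqref{eq:B1} and \eqref{eq:B2}, that real part is $B[u_1]+B[u_2]\ge-9+\frac{95}8>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:trace}
For the lemniscate, $\tr M=4+4\cos\big(\frac\pi2\sqrt{23/2}\big)>4$.
\end{proposition}
\begin{proof}
The function $y$ is elliptic, with $y(is)=-y(s)$ and $y(\varpi-s)=y(s)$. Its poles form the set $s_*+\varpi\Z[i]$, where $s_*=\frac{1-i}2\varpi$, and $y\sim-(s-s_*)^{-2}$ near $s_*$.

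On the four-dimensional space of solutions of $\LL u=0$ near $0$, continued along the real axis, we may therefore define
\[
(\mathsf Ju)(s)=u(is),\qquad(\mathsf Ru)(s)=u(\varpi-s).
\]
Then $M=\mathsf J^2\mathsf R$. Taking Cauchy data at $0$ shows that $\mathsf J$ has the simple eigenvalues $\pm1,\pm i$. Taking Cauchy data at $\varpi/2$ shows that $\tr\mathsf R=0$.

We have $\mathsf Jq=iq$ and $\mathsf Rq=-q$. So $\Pi=\frac14(1-i\mathsf J-\mathsf J^2+i\mathsf J^3)$ is a projection onto the span of $q$, and $\tr(\Pi\mathsf R)=-1$. That is,
\begin{equation}\label{eq:tr}
\tr M=4-i\tr(\mathsf J\mathsf R)+i\tr\big((\mathsf J\mathsf R)^{-1}\big).
\end{equation}
Now $(\mathsf J\mathsf Ru)(s)=u(\varpi-is)$, and $s\mapsto\varpi-is$ is the rotation by $-\frac\pi2$ about $s_*$. Thus $\mathsf J\mathsf R$ is the local monodromy of the equation in the variable $(s-s_*)^4$, around a regular singular point. Its eigenvalues are $e^{-i\pi n/2}$, where $n$ runs over the exponents at $s_*$. These are the roots of
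\[
2n(n-1)(n-2)(n-3)-45n(n-1)+75n+45=(n^2-9)(2n^2-12n-5),
\]
namely $\pm3$ and $3\pm b$, with $b=\sqrt{23/2}$. Hence $\tr(\mathsf J\mathsf R)=2i\cos\frac{\pi b}2$, and the inverse has the opposite trace. Now \eqref{eq:tr} gives the formula, and $\cos\frac{\pi b}2>0$ because $3<b<4$.
\end{proof}

We now twist the lemniscate. Move the origin of $s$ to the tip where $k=3$, and use \eqref{eq:ode} with $2p'=15h-k^3$.

\begin{proposition}\label{prop:twist}
For all small $\Theta$ there is a solution that meets $F$ at $0$ and at some $\ell$, with $\int_0^\ell k\ds=\Theta$. It depends smoothly on $\Theta$, and for $\Theta=0$ it is the lemniscate with $\ell=\varpi$. Its operator $\LL$, with $P=2\ell$, satisfies the conclusion of Lemma \ref{lem:floquet}.
\end{proposition}
\begin{proof}
Start from $(k_0,0,h_0,0)$, and consider the map
\[
(k_0,h_0,\ell)\mapsto\Big(p(\ell),\ q(\ell),\ \int_0^\ell k\ds\Big),
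\]
which vanishes at $(3,1,\varpi)$. An element of the kernel of its derivative there gives a variation of curves with fixed initial tangent direction. The normal part $u$ is even and solves $\LL u=0$.

Let $w$ be the tangential displacement of the far end. At that end $\delta\theta=u'+kw=0$ and $\delta q=w-h\,\delta\theta=0$, so $w=u'=0$. Then $u'''=\delta p=0$ there too. So $u$ is even about both ends, and hence $2\varpi$-periodic. By Lemma \ref{lem:floquet} and Propositions \ref{prop:one} and \ref{prop:trace}, with $z=\pm1$, it is a multiple of $q$. As $q$ is odd, $u=0$. It follows that $\delta k_0=\delta h_0=\delta\ell=0$, and the inverse function theorem gives the family.

At $\Theta=0$, the operator $\LL_z$ for the period $2\varpi$ is the direct sum of the operators $\LL_{\pm\sqrt z}$ for the period $\varpi$. So (a) holds for $P=2\varpi$. So does (b), because the eigenvalues of $M$ are $1,1,\eta,\eta^{-1}$ with $\eta>1$.

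Both conditions persist for small $\Theta$. For (b) this is continuity. For (a), rescale to a fixed period. The eigenvalues with $\re\mu\le0$ are then uniformly bounded, eigenvalues depend continuously on $(\Theta,z)$, and $z$ ranges over a compact set. Lemma \ref{lem:floquet} now applies.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:arc} and Proposition \ref{prop:mono}, $\frac{\mathrm d}{\mathrm dt}\Kosc\le-c\Kosc$ whenever the bound \eqref{eq:hyp} holds. So the bound is preserved, and $U$ stays bounded.

Next, $\max k^2\le\E/L+\E^{1/2}\|k_s\|_{L^2}$, and therefore
\[
\frac{\mathrm dL}{\mathrm d\tG}=\int(k^4-2k_s^2)\ds\le\frac{\E^2}L+\frac{\E^3}8,
\qquad
\frac{\mathrm d(L^4)}{\mathrm d\tG}\le4U^2+\frac{U^3}2 .
\]
Thus $L^4$ grows at most linearly, and $t\to\infty$ as $\tG\to\infty$. After a rescaled time depending only on $\omega$ we have $\Kosc\le\varepsilon_\omega$. Smooth convergence and \eqref{eq:rates} then follow from \cite[Theorem 1]{AW25}, as recalled in the introduction.
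\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
M\"uller and Rupp \cite{MR} proved that a closed plane curve with $L\E<c^*$ is embedded. So we may orient it to have $\omega=1$, and then $\Kosc<c^*-4\pi^2<75$. Theorem \ref{thm:main} applies. The figure-eight elastica has $L\E=c^*$ and turning number zero, which the flow preserves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Take $\Theta=\omega\pi/m$ in Proposition \ref{prop:twist}, with $\omega=0$ for (i), and with $m/\omega$ large for (ii). By (C), $m$ periods form a closed expander $\gamma_*$ with turning number $\omega$. Its curvature is $C^1$-close to that of the lemniscate, so it changes sign twice in each period.

On $\gamma_*$, the operator $\LL$ is the direct sum of the $\LL_z$ with $z^m=1$. So $0$ is a simple eigenvalue, with eigenfunction $q$, and all other eigenvalues have positive real part.

For normal graphs over $\gamma_*$, the flow with velocity $15h-G$ is a quasilinear parabolic equation $\dot u+\mathcal B(u)u=\mathcal F(u)$. We pose it in $L^6$ with domain $W^{4,6}$. The coefficients depend smoothly on $u$ in the trace space $W^{10/3,6}\subset C^3$, and $\mathcal B(0)$ has maximal regularity. The rotations of $\gamma_*$ form a curve of equilibria tangent to $q$. Since the kernel is one-dimensional, Lyapunov--Schmidt reduction shows that there are no other equilibria nearby.

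We apply the generalised principle of linearised stability \cite[Theorem 2.1]{PSZ}. It assumes that the equilibria form a $C^1$ manifold tangent to the kernel of the linearisation, that $0$ is semisimple, and that the rest of the spectrum lies in $\{\re\mu>0\}$. It concludes that solutions starting nearby in the trace space converge exponentially to an equilibrium. We have checked these assumptions, and parabolic regularity makes the convergence smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Theorem \ref{thm:stable} provides a non-circular expander for each $\omega$, so it suffices to treat large $\omega$.

The plane $F$ is transverse at $O$ to the stable manifold. By the inclination lemma \cite{PdM}, for large $T$ the image of $F$ under the time-$T$ map of \eqref{eq:ode} contains a graph over the local unstable manifold, and these graphs converge to that manifold as $T\to\infty$. So there are solutions $Y_{T,\phi}$, continuous in $(T,\phi)$, such that
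\begin{itemize}
\item $Y_{T,\phi}(-T)\in F$;
\item on $[-T,0]$, $Y_{T,\phi}$ stays in a fixed bounded neighbourhood of $O$ in which $\frac12\le k\le2$;
\item $Y_{T,\phi}(0)\to X(\phi,0)$ uniformly as $T\to\infty$.
\end{itemize}
Fix $T_0$ so large that, for all $T\ge T_0$, the sign conditions of Proposition \ref{prop:rect} hold for $Y_{T,\phi}(s)$, and $Y_{T,\phi}(0)\ne O$.

On $\mathcal Q\times[T_0,\infty)$ the function $\Theta:=\int_{-T}^sk\ds$ satisfies $\frac12T-C\le\Theta\le2T+C$. For large $\omega$, therefore, $\Theta-\omega\pi$ is negative at $T=T_0$ and positive at $T=3\omega\pi$. By the Poincar\'e--Miranda theorem there is a point of $\mathcal Q\times[T_0,3\omega\pi]$ at which
\[
W=p=0,\qquad\Theta=\omega\pi .
\]
There $k^2=A>0$ and $W=k^2q$, so $q=0$. By (C) we obtain a closed non-circular expander with turning number $\omega$ and length $L=2(T+s)\le C\omega$.

By \eqref{eq:Lambda}, $\int_{-T}^0(k-1)^2\ds\le\Lambda_+(0)-\Lambda_+(-T)\le C$. The integral over $[0,s]$ is bounded because $\mathcal Q$ is compact. Hence
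\[
\Kosc\le L\int(k-1)^2\ds\le C\omega .\qedhere
\]
\end{proof}

\appendix
\section*{Appendix}

\begin{lemma}\label{lem:app}
Let $x:[s_1,s_*]\to[0,\frac74]$ be smooth, with $x(s_1)\le\frac14$, $x'(s_1)=0$, $x'>0$ on $(s_1,s_*]$ and $x(s_*)=\frac74$. Put $a=x^3-3x^2+\frac52x$ and $b=x^2(\frac74-x)$. Then
\[
\int_{s_1}^{s_*}\big[(2x''+a)^2+b\big]\ds>4x'(s_*).
\]
\end{lemma}
\begin{proof}
Put $y=x'/\sqrt x\ge0$. We have
\[
(2x''+a)^2\ge\tfrac83y(2x''+a)-\tfrac{16}9y^2,\qquad b\ge b(2y-y^2),\qquad
\tfrac{16}3yx''=\big(\tfrac83\sqrt x\,y^2\big)'+\tfrac43y^3 .
\]
So the integrand is at least
\[
\big(\tfrac83\sqrt x\,y^2\big)'+y\Big[\tfrac83a+2b-\big(\tfrac{16}9+b\big)y+\tfrac43y^2\Big]
\ge\big(\tfrac83\sqrt x\,y^2\big)'+yQ(x),
\]
where, minimising the bracket over $y$,
\[
Q:=\tfrac83a+\tfrac43b-\tfrac3{16}b^2-\tfrac{16}{27}.
\]
Since $x'^2\le Cx$, the term $\sqrt x\,y^2$ tends to $0$ at $s_1$. At $s_*$ we have $\frac83\sqrt x\,y^2-4x'\ge-\frac32\sqrt x$. As $y\ds=x^{-1/2}\,\mathrm dx$, it remains to show, with $x_1=x(s_1)$, that
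\[
\int_{x_1}^{7/4}Q\,x^{-1/2}\,\mathrm dx>\tfrac32\sqrt{7/4}.
\]
On $[0,\frac14]$ we have $Q\le\frac{20}3x-\frac{16}{27}$, so
\[
\int_0^{x_1}Q\,x^{-1/2}\,\mathrm dx\le2\sqrt{x_1}\big(\tfrac59-\tfrac{16}{27}\big)\le0 .
\]
We may therefore take $x_1=0$. The measure $x^{-1/2}\,\mathrm dx$ on $[0,\frac74]$ has mass $2\sqrt{7/4}$, and the mean of $x^n$ with respect to it is $(\frac74)^n/(2n+1)$. So $a$, $b$ and $b^2$ have means $\frac{371}{960}$, $\frac{49}{160}$ and $\frac8{1287}(\frac74)^6<0.18$. The mean of $Q$ thus exceeds $0.81>\frac34$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW25} B. Andrews and G. Wheeler, \emph{On the planar free elastic flow with small oscillation of curvature}, arXiv:2509.11129.
\bibitem{AW26} B. Andrews and G. Wheeler, \emph{Jellyfish exist}, arXiv:2601.21227.
\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
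\bibitem{Cop} W. A. Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{Dev} R. L. Devaney, \emph{Blue sky catastrophes in reversible and Hamiltonian systems}, Indiana Univ. Math. J. 26 (1977).
\bibitem{DKS} G. Dziuk, E. Kuwert and R. Sch\"atzle, \emph{Evolution of elastic curves in $\R^n$: existence and computation}, SIAM J. Math. Anal. 33 (2002).
\bibitem{EGMWW} M. Edwards, A. Gerhardt-Bourke, J. McCoy, G. Wheeler and V.-M. Wheeler, \emph{The shrinking figure eight and other solitons for the curve diffusion flow}, J. Elasticity 119 (2015).
\bibitem{Gar} R. A. Gardner, \emph{On the structure of the spectra of periodic travelling waves}, J. Math. Pures Appl. 72 (1993).
\bibitem{MW25} T. Miura and G. Wheeler, \emph{The free elastic flow for closed planar curves}, arXiv:2404.12619.
\bibitem{MW26} T. Miura and G. Wheeler, \emph{Scale-critical curve diffusion flows}, arXiv:2604.01716.
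\bibitem{MR} M. M\"uller and F. Rupp, \emph{A Li--Yau inequality for the 1-dimensional Willmore energy}, arXiv:2101.08509.
\bibitem{Nov} M. Novaga, \emph{Non-migration for planar elastic flows}, arXiv:2611.07242.
\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.
\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations 246 (2009).
\end{thebibliography}

\end{document}
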